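\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Ps}{\mathcal P}
\newcommand{\scap}{\mathcal S}
\newcommand{\unif}{\nu_{\mathrm{unif}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the minimax rate for estimating\\
a convex set from its support function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Guntuboyina's theorem that a
convex set in $\R^d$ can be estimated from $n$ noisy values of its
support function at the rate $n^{-4/(d+3)}$, and no faster. The proof
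covers fixed and random designs, keeps the dependence on all parameters,
and assumes no result on the metric entropy of convex sets.
\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $\K^d(\Gamma)$ be the class of nonempty compact
convex subsets of the ball $\{x\in\R^d:\|x\|\le\Gamma\}$. A member $K$ of
this class is determined by its support function
\[
h_K(u):=\max_{x\in K}\,x\cdot u,\qquad u\in S^{d-1}.
\]
The problem is to recover $K$ from the directions $u_1,\dots,u_n$ and the
measurements
\[
Y_i=h_K(u_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $\xi_i$ are independent $N(0,\sigma^2)$ variables and
$\sigma,\Gamma>0$ are known. In a fixed design the $u_i$ are
deterministic. In a random design they are drawn from a probability
measure $\nu$, independently of each other and of the errors. The
respective losses are
\[
\ell_f^2(K,L):=\frac1n\sum_{i=1}^n\bigl(h_K(u_i)-h_L(u_i)\bigr)^2,
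\qquad
\ell_r^2(K,L):=\int(h_K-h_L)^2\,d\nu ,
\]
and the minimax risks are
\[
R_f(n):=\inf_{\hat K}\sup_{K\in\K^d(\Gamma)}\E_K\ell_f^2(K,\hat K),
\qquad
R_r(n):=\inf_{\hat K}\sup_{K\in\K^d(\Gamma)}\E_K\ell_r^2(K,\hat K),
\]
with $\hat K$ ranging over estimators whose values are compact convex
sets.

The model comes from work of Prince and Willsky~\cite{PW} on tomography.
Gardner, Kiderlen and Milanfar~\cite{GKM} obtained convergence rates for
least squares over all convex sets. Guntuboyina~\cite{G12} then showed
that both minimax risks are at most of order $n^{-4/(d+3)}$ for every
design, and exactly of this order for well-spread designs. Later, Cai,
Guntuboyina and Wei~\cite{CGW} constructed adaptive estimators in the
plane, and Kur, Rakhlin and Guntuboyina~\cite{KRG} proved that
unrestricted least squares misses the rate when $d\ge6$.

Much of the difficulty in~\cite{G12} lies in the results quoted there.
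Both upper bounds rest on the theorem of Bronshtein~\cite{B76} that
$\K^d(1)$ has Hausdorff $\eps$-entropy of order $\eps^{-(d-1)/2}$; a
detailed proof of that theorem is given by Dudley~\cite{D99},
Section~8.4. The random-design lower bound uses an $f$-divergence
inequality and an $L^2$ packing theorem from Guntuboyina~\cite{G11}. The
fixed-design lower bound has a separate proof, which needs two-sided
trigonometric estimates for a ball with a cap removed.

We prove all four bounds (Theorems 3.1, 3.2, 4.1 and 4.2 of~\cite{G12})
without these ingredients. The main simplification is to describe a
convex set by its distances to the points of a $\delta$-net on a
surrounding sphere. A one-line estimate shows that these
$O(\delta^{1-d})$ numbers reproduce the Hausdorff metric up to an additive
error $O(\delta^2)$. Covering convex sets then amounts to cutting cubes
into smaller cubes. Both upper bounds follow from one exponential moment.
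Both lower bounds follow from one computation, valid for every design,
with sets whose support functions are a constant plus disjoint quadratic
bumps. The only geometric inputs are the nearest point property of convex
sets and the area of a spherical cap.

Several of the ideas have a history. Placing a net on a surrounding sphere
is the device of Dudley~\cite{D74} and of Bronshtein and Ivanov~\cite{BI}
for approximation by polytopes. They use the \emph{nearest points} of $K$
to the net, and the entropy bound in~\cite{D74} has an extra logarithm. We
keep only the \emph{distances}. These are Lipschitz functions of $K$, so
the classical method of successive refinement (Kolmogorov and
Tikhomirov~\cite{KT}, Lorentz~\cite{L66}) applies and no logarithm
appears. We have not seen this combination elsewhere. The closest recent
work known to us is Zhang, Tian, Wang and Song~\cite{ZTWS}, Lemma~B.1,
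which encodes convex hulls with the optimal order of bits, and so also
yields Bronshtein's upper bound. Their code too stores minima over the
set, and its length is counted along boundary rows. Our argument works
with any net and never compares the values at neighbouring points. On the
statistical side, least squares over a finite cover is the estimator
of~\cite{G12}, and our analysis shortens the exponential moment argument
used there (see also Barron~\cite{Ba}). The lower bound uses the averaging
method of Assouad~\cite{A}. Its test sets are, up to scaling, the polars
of those in~\cite{G12}; such perturbations of the ball go back
to~\cite{D74,B76}.

Section~\ref{not} fixes notation, and Sections~\ref{fd} and~\ref{rd} treat
the two designs. Each of these two sections ends with a by-product that is
not needed for the minimax theorem: the bound of~\cite{G12} for least
squares over polytopes, with one logarithm instead of two. The Appendix
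contains the routine facts on caps.

\section{Notation}\label{not}

The letters $c$ and $C$ stand for positive constants, not always the same,
that depend on $d$ alone. We write $\|\cdot\|$ for the Euclidean norm, $B$
for the closed unit ball, $\dist(x,K):=\min_{y\in K}\|x-y\|$, and $|F|$
for the number of elements of $F$. Diameters of families of convex sets
refer to the Hausdorff metric
\[
\ell_H(K,L):=\max_{u\in S^{d-1}}|h_K(u)-h_L(u)|,
\]
which dominates $\ell_f$ and $\ell_r$.

Let $\scap(v,t):=\{u\in S^{d-1}:\|u-v\|<t\}$, and let $\unif$ be the
uniform distribution on $S^{d-1}$. A \emph{$\delta$-packing} is a subset
of $S^{d-1}$ whose points are at mutual distance at least $\delta$. If it
is maximal under inclusion, the caps of radius $\delta$ around its points
cover the sphere. For each $\delta\in(0,1]$ we fix a maximal
$\delta$-packing $V_\delta$. Comparing areas (Lemma~\ref{caps}) gives
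\begin{equation}\label{size}
c\,\delta^{1-d}\le|V_\delta|\le C\,\delta^{1-d}.
\end{equation}

For $s>0$, define
\[
\delta_n(s):=\Bigl(\frac{s^2}{n\Gamma^2}\Bigr)^{1/(d+3)},
\qquad
\psi_n(s):=\Gamma^2\delta_n(s)^4
=s^{8/(d+3)}\,\Gamma^{2(d-1)/(d+3)}\,n^{-4/(d+3)} .
\]
Dividing the sets and the measurements by $\Gamma$ replaces
$(\sigma,\Gamma)$ by $(\sigma/\Gamma,1)$ and divides every risk by
$\Gamma^2$. Accordingly, \emph{in all lemmas and proofs we take
$\Gamma=1$} and write $\K:=\K^d(1)$.

When the true set is $K$, the centred least squares criterion of
$L\in\K$ is
\begin{equation}\label{Z}
Z(L):=\sum_{i=1}^n\bigl(Y_i-h_L(u_i)\bigr)^2-\sum_{i=1}^n\xi_i^2
=\sum_{i=1}^n\bigl(g(u_i)^2-2\xi_i\,g(u_i)\bigr),
\qquad g:=h_L-h_K .
\end{equation}
Note that $|g|\le2$, and that in either design
$\E_KZ(L)\le n\,\ell_H^2(K,L)$ for nonrandom $L$.

\section{Fixed design setting}\label{fd}

Throughout this section the directions $u_1,\dots,u_n$ are nonrandom.

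\subsection{Upper bound for $R_f(n)$}

\begin{theorem}\label{uf}
For arbitrary $u_1,\dots,u_n$, if $n\ge(\sigma/\Gamma)^2$, then
\[
R_f(n)\le C\,\sigma^{8/(d+3)}\,\Gamma^{2(d-1)/(d+3)}\,n^{-4/(d+3)} .
\]
\end{theorem}

All the geometry needed for this theorem is in the next lemma.

\begin{lemma}\label{embed}
For $0<\delta\le1$ and $K\in\K$, let
$T_\delta K:=\bigl(\dist(2v,K)\bigr)_{v\in V_\delta}$. Then, for all
$K,L\in\K$,
\begin{equation}\label{two}
\|T_\delta K-T_\delta L\|_\infty\le\ell_H(K,L)
\le\|T_\delta K-T_\delta L\|_\infty+2\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
For every point $x$ and unit vector $u$, the inequality
$\|x-y\|\ge(x-y)\cdot u$ gives
\begin{equation}\label{half}
\dist(x,L)\ge x\cdot u-h_L(u).
\end{equation}
Let $x\notin K$, let $p$ be its nearest point in $K$, and let
$u=(x-p)/\|x-p\|$. By convexity $h_K(u)=p\cdot u$, so
$\dist(x,K)=x\cdot u-h_K(u)$. Subtracting~\eqref{half} gives
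$\dist(x,K)-\dist(x,L)\le\ell_H(K,L)$. By symmetry, this proves the left
inequality.

Now let $u$ be any unit vector, and take $p\in K$ with $p\cdot u=h_K(u)$.
There is $t\ge1$ with $\|p+tu\|=2$. Some $x\in2V_\delta$ then has the form
$x=p+tu+w$ with $\|w\|\le2\delta$. By the arithmetic--geometric mean
inequality,
\[
\dist(x,K)\le\|tu+w\|\le\frac{t^2+\|tu+w\|^2}{2t}
=(x-p)\cdot u+\frac{\|w\|^2}{2t}
\le x\cdot u-h_K(u)+2\delta^2 .
\]
Together with~\eqref{half}, this gives
$h_K(u)-h_L(u)\le\dist(x,L)-\dist(x,K)+2\delta^2$. By symmetry, this
proves the right inequality.
\end{proof}

Bronshtein's covering bound follows at once.

\begin{lemma}\label{cover}
For $0<\delta\le1$, the class $\K$ is a union of at most
$\exp(C\delta^{1-d})$ families of diameter at most $4\delta^2$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $N(\delta)$ be the least number of such families.
Since $\K$ has diameter $2$, we have $N(\delta)=1$ for $\delta\ge1$. Let
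$\delta<1$. By the left half of~\eqref{two}, $T_\delta$ maps a family of
diameter at most $16\delta^2$ into a cube of side $16\delta^2$. Cut this
cube into $8^{|V_\delta|}$ cubes of side $2\delta^2$. By the right half
of~\eqref{two}, their preimages have diameter at most $4\delta^2$. Hence
$N(\delta)\le8^{|V_\delta|}N(2\delta)$. Iterating, and
using~\eqref{size} and $d\ge2$, we get
\[
\log N(\delta)\le C\sum_{j\ge0}(2^j\delta)^{1-d}\le2C\delta^{1-d}.
\qedhere
\]
\end{proof}

The statistical part of the proof is the following inequality.

\begin{lemma}\label{oracle}
Let $K\in\K$, and let $\hat L$ be an estimator with values in a finite set
$F\subseteq\K$. With $\ell=\ell_f$ and $s=\sigma$,
\begin{equation}\label{or}
\E_K\ell^2(K,\hat L)\le\frac4n\,\E_KZ(\hat L)+\frac{16s^2}{n}\log|F| .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{Z} and the formula $\E e^{\lambda\xi_i}=e^{\lambda^2\sigma^2/2}$,
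we have, for every $L\in\K$ and every $s\ge\sigma$,
\begin{equation}\label{mgf}
\E_K\exp\Bigl(-\frac{Z(L)}{4s^2}\Bigr)
=\prod_{i=1}^n\exp\Bigl(-\frac{g(u_i)^2}{4s^2}
+\frac{\sigma^2g(u_i)^2}{8s^4}\Bigr)
\le\prod_{i=1}^n\exp\Bigl(-\frac{g(u_i)^2}{8s^2}\Bigr).
\end{equation}
Consequently
\begin{equation}\label{one}
\E_Ke^{X(L)}\le1,\qquad\text{where}\quad
X(L):=\frac{n\,\ell^2(K,L)-4Z(L)}{16s^2}.
\end{equation}
Jensen's inequality now gives
$\E_KX(\hat L)\le\log\E_K\sum_{L\in F}e^{X(L)}\le\log|F|$, which
is~\eqref{or}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uf}]
Put $\ell=\ell_f$, $s=\sigma$ and $\delta=\delta_n(s)\le1$, so that
$s^2/n=\delta^{d+3}$. Form $F$ by picking one set from each nonempty
family in Lemma~\ref{cover}, and let $\hat L$ be the least squares
estimator over $F$. Given $K\in\K$, choose $L\in F$ with
$\ell_H(K,L)\le4\delta^2$. Then $\E_KZ(\hat L)\le\E_KZ(L)\le16n\delta^4$,
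and~\eqref{or} yields
\[
\E_K\ell^2(K,\hat L)\le64\delta^4+C\delta^{d+3}\delta^{1-d}
\le C\psi_n(s).\qedhere
\]
\end{proof}

\subsection{Lower bound for $R_f(n)$}

A matching lower bound requires the directions to be spread out. Our
hypotheses are those of~\cite{G12}, Theorem~3.2.

\begin{theorem}\label{lf}
Let $u_1,\dots,u_n$ be the points of a maximal $\eps$-packing, where
$0<\eps\le1$. If
$n\ge C\max\{(\sigma/\Gamma)^2,(\Gamma/\sigma)^{(d-1)/2}\}$, then
\[
R_f(n)\ge c\,\sigma^{8/(d+3)}\,\Gamma^{2(d-1)/(d+3)}\,n^{-4/(d+3)} .
\]
\end{theorem}

We deduce this from a lemma in which the design is unrelated to the
measure that defines the loss. The same lemma will settle the
random-design case.

\begin{lemma}\label{bumps}
There is $b\in(0,1/2]$, depending only on $d$, with the following
property. Let $n\ge\sigma^2$ and $\delta=b\,\delta_n(\sigma)$. Then there
is a finite set $G\subseteq\K$ such that, for all $u_1,\dots,u_n$, all
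estimators $\hat K$ and all probability measures $\mu$ on $S^{d-1}$,
\[
\frac1{|G|}\sum_{K\in G}\E_K\int(h_{\hat K}-h_K)^2\,d\mu
\ge c\,\delta^4\,\frac{\mu_*}{\delta^{d-1}},
\qquad\text{where}\quad
\mu_*:=\inf_{v\in S^{d-1}}\mu\bigl(\scap(v,\delta/2)\bigr).
\]
\end{lemma}

\begin{proof}
Write $V_{2\delta}=\{v_1,\dots,v_m\}$ and $r=1-\delta^2/2$. Let $G$
consist of the sets
\[
K(\tau):=\conv\bigl(rB\cup\{v_j:\tau_j=1\}\bigr),\qquad\tau\in\{0,1\}^m .
\]
The functions
$g_j(u):=(u\cdot v_j-r)_+=\frac12(\delta^2-\|u-v_j\|^2)_+$ vanish outside
the respective caps $\scap(v_j,\delta)$, which are disjoint. Therefore
\[
h_{K(\tau)}=r+\max_j\tau_jg_j=r+\sum_j\tau_jg_j .
\]
It follows that the loss at $K(\tau)$ is at least $\sum_jW_j(\tau_j)$,
where
\[
W_j(t):=\int_{\scap(v_j,\delta)}(h_{\hat K}-r-tg_j)^2\,d\mu .
\]
Since $g_j\ge3\delta^2/8$ on $\scap(v_j,\delta/2)$, we have, whatever the
data,
\[
W_j(0)+W_j(1)\ge\frac12\int g_j^2\,d\mu\ge a:=\frac{\delta^4\mu_*}{16}.
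\]

Suppose $\tau$ and $\tau'$ differ only in coordinate $j$. The
corresponding densities $p,p'$ of $(Y_1,\dots,Y_n)$ are Gaussian with
covariance $\sigma^2I$, and their means are at distance
$D_j:=(\sum_ig_j(u_i)^2)^{1/2}$. With $\Phi$ the standard normal
distribution function,
\[
\E_{K(\tau)}W_j(\tau_j)+\E_{K(\tau')}W_j(\tau'_j)
\ge a\int\min(p,p')=2a\,\Phi\Bigl(-\frac{D_j}{2\sigma}\Bigr)
\ge a\Bigl(1-\frac{D_j}{2\sigma}\Bigr).
\]
Each $u_i$ lies in at most one of the caps and $g_j\le\delta^2$. Hence
$\sum_jD_j^2\le n\delta^4$, and so $\sum_jD_j\le\delta^2\sqrt{mn}$.
Averaging the last display over $\tau$ and summing over $j$, we find that
the average risk is at least
\[
\frac{am}{2}\Bigl(1-\frac12\sqrt{\frac{n\delta^4}{m\sigma^2}}\,\Bigr).
\]
By~\eqref{size}, $m\ge c\delta^{1-d}$, and thus
$n\delta^4/(m\sigma^2)\le Cb^{d+3}$. Choose $b$ so that this is at most
$1$. The average risk is then at least
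$am/4\ge c\,\delta^4\mu_*\delta^{1-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lf}]
Apply Lemma~\ref{bumps} with $\mu$ the empirical measure of the design. By
Lemma~\ref{caps}(ii), $\eps\le Cn^{-1/(d-1)}$, so
\[
\delta/\eps\ge c\,\bigl(\sigma^2n^{4/(d-1)}\bigr)^{1/(d+3)} .
\]
This is at least $4$ when $n\ge C\sigma^{-(d-1)/2}$.
Lemma~\ref{caps}(iii) then gives $\mu_*\ge c\delta^{d-1}$, and hence
$R_f(n)\ge c\delta^4\ge c\psi_n(\sigma)$.
\end{proof}

\subsection{Least squares over polytopes}

Let $\Ps_m(\Gamma)$ consist of the members of $\K^d(\Gamma)$ that are
convex hulls of at most $m$ points, and let $\breve K_m$ be a least
squares estimator over $\Ps_m(\Gamma)$. The next result implies
Theorem~3.4 of~\cite{G12}, where the logarithmic factor is
$\log(Cn\Gamma^2/\sigma^2)\log(Cn)$.

\begin{theorem}\label{pf}
If $n\ge(\sigma/\Gamma)^2$, there is an $m$ such that, for arbitrary
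$u_1,\dots,u_n$,
\[
\sup_{K\in\K^d(\Gamma)}\E_K\ell_f^2(K,\breve K_m)
\le C\,\psi_n(\sigma)\log(6n^2\Gamma^2/\sigma^2).
\]
\end{theorem}

\begin{proof}
Put $\ell=\ell_f$, $s=\sigma$, $\delta=\delta_n(s)$ and $m=|V_\delta|$.
Given $K$, let $P\in\Ps_m(1)$ be the convex hull of the nearest points in
$K$ to the points of $2V_\delta$. As $P\subseteq K$, we have
$T_\delta P=T_\delta K$, so $\ell_H(K,P)\le2\delta^2$ by
Lemma~\ref{embed}. (This is the approximation theorem of~\cite{BI}.) Hence
$\E_KZ(\breve K_m)\le\E_KZ(P)\le4n\delta^4$.

Let $\eta=\delta^4/(1+\sigma)$. A maximal $\eta$-separated subset of $B$
has at most $(3/\eta)^d$ points, by comparing volumes. Move each vertex of
$\breve K_m$ to a nearest point of this subset. The resulting polytope
$\hat L$ satisfies $\ell_H(\hat L,\breve K_m)\le\eta$ and ranges over a
fixed set $F\subseteq\K$ with $\log|F|\le md\log(3/\eta)$.
By~\eqref{Z},
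\[
Z(\hat L)\le Z(\breve K_m)+\eta\sum_{i=1}^n(4+2|\xi_i|),
\]
so $\E_KZ(\hat L)\le8n\delta^4$. Now~\eqref{or} and~\eqref{size} give
\[
\E_K\ell^2(K,\breve K_m)\le2\eta^2+2\,\E_K\ell^2(K,\hat L)
\le C\delta^4\log(3/\eta).
\]
Finally, $3/\eta\le6n^2/s^2$, because $\sigma\le\sqrt n$ and
$\delta^{-4}\le\delta^{-(d+3)}=n/s^2$.
\end{proof}

\section{Random design setting}\label{rd}

The directions are now independent with law $\nu$. Conditioning on them
lets us reuse the arguments of Section~\ref{fd}.

\subsection{Upper bound for $R_r(n)$}

\begin{theorem}\label{ur}
For arbitrary $\nu$, if $n\ge(\sigma/\Gamma)^2$, then
\[
R_r(n)\le C\,\max(\sigma,\Gamma)^{8/(d+3)}\,
\Gamma^{2(d-1)/(d+3)}\,n^{-4/(d+3)} .
\]
\end{theorem}

\begin{remark}
Put $x=\Gamma^2/\sigma^2$. The bound above is
$C\max(1,x)^{4/(d+3)}\psi_n(\sigma)$, whereas that of~\cite{G12},
Theorem~4.1, is $Cx(1-e^{-x/4})^{-1}\psi_n(\sigma)$. Since
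$x/(1-e^{-x/4})\ge\max(1,x)$, the former implies the latter, and it is of
smaller order for large $x$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ur}]
Put $\ell=\ell_r$ and $s=\max(\sigma,1)$. Inequality~\eqref{mgf} holds
conditionally on the design. Moreover $g^2/(8s^2)\le1$, and
$e^{-y}\le1-y/2$ for $0\le y\le1$. Averaging over the design, we obtain
\[
\E_K\exp\Bigl(-\frac{Z(L)}{4s^2}\Bigr)
\le\Bigl(1-\frac{\ell_r^2(K,L)}{16s^2}\Bigr)^n
\le\exp\Bigl(-\frac{n\,\ell_r^2(K,L)}{16s^2}\Bigr).
\]
So~\eqref{one}, and with it~\eqref{or}, holds for this $\ell$ and $s$. As
$n\ge s^2$, the proof of Theorem~\ref{uf} applies unchanged and gives
$R_r(n)\le C\psi_n(s)$.
\end{proof}

\subsection{Lower bound for $R_r(n)$}

\begin{theorem}\label{lr}
If $\nu=\unif$ and $n\ge(\sigma/\Gamma)^2$, then
\[
R_r(n)\ge c\,\sigma^{8/(d+3)}\,\Gamma^{2(d-1)/(d+3)}\,n^{-4/(d+3)} .
\]
\end{theorem}

\begin{proof}
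Apply Lemma~\ref{bumps} conditionally on the design, with $\mu=\unif$.
Here $\mu_*\ge c\delta^{d-1}$ by Lemma~\ref{caps}(i). Since $G$ does not
depend on the design, we may integrate over the design, and
$R_r(n)\ge c\delta^4\ge c\psi_n(\sigma)$ follows.
\end{proof}

\begin{remark}
The law of the design played no part in this proof. The lower bound for
the $L^2(\unif)$ loss thus holds for every design independent of the
errors, as was also observed in~\cite{G12}, Remark~4.2.
\end{remark}

\subsection{Least squares over polytopes}

\begin{theorem}\label{pr}
For every $n\ge1$ there is an $m$ such that, for arbitrary $\nu$,
\[
\sup_{K\in\K^d(\Gamma)}\E_K\ell_r^2(K,\breve K_m)
\le C\max(\sigma^2,\Gamma^2)\,n^{-4/(d+3)}\log(6n^2).
\]
\end{theorem}

This is Theorem~4.3 of~\cite{G12} with the square removed from the
logarithm.

\begin{proof}
If $n<\sigma^2$, the loss is at most $4\le4\sigma^2/n$, which suffices.
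Otherwise put $\ell=\ell_r$ and $s=\max(\sigma,1)$. We have seen
that~\eqref{or} holds for this choice, so the proof of Theorem~\ref{pf}
bounds the risk by $C\psi_n(s)\log(6n^2/s^2)$. As $s\ge1$, this is at most
$Cs^2n^{-4/(d+3)}\log(6n^2)$.
\end{proof}

\appendix
\section{Spherical caps}

These standard facts were used in~\eqref{size} and in the proofs of
Theorems~\ref{lf} and~\ref{lr}.

\begin{lemma}\label{caps}
Let $v\in S^{d-1}$, let $t,\eps\in(0,1]$, and let $V$ be a maximal
$\eps$-packing. Then
\begin{enumerate}
\item[(i)] $c\,t^{d-1}\le\unif(\scap(v,t))\le C\,t^{d-1}$;
\item[(ii)] $c\,\eps^{1-d}\le|V|\le C\,\eps^{1-d}$;
\item[(iii)] $|V\cap\scap(v,t)|\ge c\,t^{d-1}|V|$, provided that
$t\ge2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure in (i) is a constant multiple of
$\int_0^\alpha\sin^{d-2}\theta\,d\theta$, where
$\alpha=2\arcsin(t/2)\in[t,\pi t/3]$. On this range
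$\theta/2\le\sin\theta\le\theta$, which proves (i). The caps of radius
$\eps$ around the points of $V$ cover the sphere, and those of radius
$\eps/2$ are disjoint; so (i) implies (ii). If $t\ge2\eps$, the caps of
radius $\eps$ around the points of $V\cap\scap(v,t)$ cover
$\scap(v,t/2)$. By (i) there are at least $c(t/\eps)^{d-1}$ of them, and
(iii) follows from (ii).
\end{proof}

\end{document}
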